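\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Linear Distance Amplification:\\
A Short Lower Bound Proof for Egalitarian Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of placing one facility in $\R^d$ for $n$ strategic agents, so that the worst-off agent is as close to it as possible. A dictator attains an approximation ratio of $2$. Barak and Talgam-Cohen proved that mechanisms that are strategyproof in expectation cannot do better than $2-O(1/\sqrt d)$, whether they are evaluated \emph{ex-post} (by the expected maximum cost) or \emph{ex-ante} (by the maximum expected cost). We give a short, self-contained proof of this theorem, with two features:
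\begin{enumerate}
\item \textbf{A linear analysis.} The earlier proofs iterate a square-root inequality, which takes a calculation to establish and a convexity argument to apply to lotteries. We use a linear inequality instead. It follows from one application of Cauchy--Schwarz in the plane, and it telescopes.
\item \textbf{An explicit bound.} The argument gives $2-\frac{20}{d+8}$ for both objectives in every dimension $d$. A rate of this order was announced, without details, by Hastings and Ivkov.
\end{enumerate}
\end{abstract}

\section{Introduction}

In facility location mechanism design, agents report points in space and a mechanism opens a facility. Every agent wants the facility nearby, and the mechanism must make truthful reporting optimal without using payments. The \emph{egalitarian} objective judges the outcome by the cost of the worst-off agent.

Opening the facility at the report of a fixed agent is a $2$-approximation for this objective. On the line, Procaccia and Tennenholtz~\cite{PT13} showed that this is the best deterministic guarantee, and that randomization lowers it to $3/2$. Three recent papers~\cite{BT26,HI26,NPS26} show that the advantage of randomization vanishes as the dimension grows.

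\paragraph{Ex-ante versus ex-post lower bounds.}
A lottery over facilities can be charged its expected maximum cost (\emph{ex-post}) or its maximum expected cost (\emph{ex-ante}). The second quantity is never larger than the first, so an ex-ante lower bound is the stronger statement. Barak and Talgam-Cohen introduced the ex-ante objective for this problem. Their main impossibility theorem~\cite[Section~4]{BT26} gives a lower bound of $2-O(1/\sqrt d)$ under both objectives, for all $d\ge25$ and all mechanisms that are strategyproof in expectation.

The simplest earlier argument for this theorem that we know of is the warm-up sketched by Hastings and Ivkov~\cite[Section~3]{HI26}. They consider the ex-post objective, but their warm-up bounds the expected cost of a single agent, so it applies ex-ante too. Both arguments rest on an inequality of the form
\begin{equation}\label{eq:old}
\E_s\norm{z-s}\ \ge\ \sqrt{\norm{z}^2+1-O(1/k)}\qquad\text{for all }z\in\R^d,
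\end{equation}
where $s$ is uniform on a suitable set of unit vectors spanning $k$ dimensions. Proving~\eqref{eq:old} and extending it to random $z$ is the technical part of these arguments.

\begin{question}\label{q:main}
Can the ex-ante lower bound be proved without this nonlinear estimate?
\end{question}

\subsection{Our results}

We answer Question~\ref{q:main} affirmatively. Theorem~\ref{thm:main} gives a lower bound of $2-\frac{20}{d+8}$ for both objectives, which implies the theorem of~\cite{BT26}. The proof takes about a page and relies on no earlier result. Table~\ref{tab:results} places it among the known bounds. For the ex-post objective alone, the rate of~\cite[Theorem~1]{HI26} remains better than ours.

\begin{table}[h]
\centering\small
\begin{tabular}{l l l}
\hline
Objective & Lower bound & Reference\\
\hline
Ex-ante and ex-post & $2-O(1/\sqrt d)$ & \cite{BT26}; sketched in \cite[Section~3]{HI26}\\
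 & $2-O(1/d)$ & announced in \cite[Section~3]{HI26}\\
 & $2-20/(d+8)$ & Theorem~\ref{thm:main}\\
\hline
Ex-post only & $1+\sqrt{d/(2d+2)}$ & \cite{GKSS26}\\
 & $2-O(\log d/d)$ & \cite{NPS26}\\
 & $2-e^{-\Theta(\sqrt d)}$ & \cite[Theorem~1]{HI26}\\
\hline
\end{tabular}
\caption{Lower bounds in $\R^d$ when the number of agents is unbounded.}
\label{tab:results}
\end{table}

\paragraph{What is simpler.}
In~\cite{BT26}, inequality~\eqref{eq:old} comes from moment identities for the regular simplex, a second-order estimate of $\sqrt{1+x}$, and a squaring step. In~\cite{HI26} it is stated for signed coordinate vectors, and the appendix proves a variant by squaring twice, estimating a square root, and squaring again. Both papers then need Jensen's inequality for the function $r\mapsto\sqrt{r^2+c}$ to handle randomized mechanisms.

Lemma~\ref{lem:linear}, whose proof is one displayed line and an average, replaces all of these steps. It is linear in the distances, so randomized mechanisms require only linearity of expectation. We also do without the partition of the coordinates into blocks, the separate opening stage of~\cite{HI26}, and the case analysis by stage or direction in the bound on the optimum.

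\paragraph{What is borrowed.}
Our contribution is the analysis; the hard instance is a streamlined form of the known one. Splitting a cluster repeatedly along orthogonal directions, and serving the result from the midpoint of the cluster's path, appear in both~\cite{BT26} and~\cite{HI26}. We take three further ideas from~\cite{HI26}: stepping along signed coordinate vectors, noting that the points of the path are equidistant from its midpoint, and their remark that directions can be reused across steps to reach $2-O(1/d)$.

\subsection{Further related work}

\paragraph{Ex-post lower bounds.}
Gomes, Klumper, Sch\"afer and Schl\"oter~\cite{GKSS26} finish their construction by spreading agents over a sphere, so that every realized facility has an almost antipodal agent. The main theorem of~\cite{HI26} and the bound of Nguyen, Perotin and Simon~\cite{NPS26} end in the same way. The antipodal agent depends on the realization, so this step is specific to the ex-post objective.

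\paragraph{Other metric spaces.}
Recursive cluster splitting goes back to the $2-o(1)$ lower bound for trees by Alon, Feldman, Procaccia and Tennenholtz~\cite{AFPT10}. Such arguments use the fact that colocated agents cannot gain from a joint misreport. Lu, Sun, Wang and Zhu~\cite{LSWZ10} call this partial group strategyproofness; see also~\cite[Lemma~3.3]{GKSS26}. We repeat its short proof where we need it.

\subsection{Paper organization}
Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:overview} explains the idea. The complete proof is in Section~\ref{sec:lb}, followed by some remarks in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The model.}
A mechanism $M$ maps each profile $P=(p_1,\dots,p_n)\in(\R^d)^n$ to a random point $Y_P\in\R^d$. We write $\norm{\cdot}$ for the Euclidean norm and $e_1,\dots,e_d$ for the standard basis. Following~\cite{BT26}, let
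\[
D_P(x):=\E\norm{Y_P-x}.
\]
We assume that these expectations are finite, since otherwise both approximation ratios below are infinite.

\begin{definition}[Strategyproofness]
$M$ is \emph{strategyproof in expectation} if $D_P(p_i)\le D_{P'}(p_i)$ whenever $P'$ differs from $P$ only in the report of agent $i$.
\end{definition}

\begin{definition}[Egalitarian costs]
The \emph{ex-ante} cost of $M$ on $P$ is $\max_i D_P(p_i)$, and its \emph{ex-post} cost is $\E[\max_i\norm{Y_P-p_i}]$. For either cost, the \emph{approximation ratio} is the supremum, over profiles with at least two distinct points, of the cost divided by $\OPT(P):=\min_{c\in\R^d}\max_i\norm{p_i-c}$.
\end{definition}

\section{Technical overview}\label{sec:overview}

\paragraph{A walk with orthogonal steps.}
A cluster of agents scatters by one unit in many directions. We follow one of the resulting groups and repeat. After $k$ mutually orthogonal steps, all agents lie within about $\sqrt k/2$ of the midpoint of the walk. Our task is to show that the group we followed has expected cost about $\sqrt k$.

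\paragraph{Linear distance amplification.}
Suppose the facility is at distance $r$ from the cluster. A perpendicular unit step raises this distance to $\sqrt{r^2+1}$, and~\eqref{eq:old} says that a random step does almost as well for every $r$. However, we know in advance which $r$ matters: after $t$ steps we are aiming for $r\approx\sqrt t$. So it is enough to use the tangent line at that point,
\[
\sqrt{t+1}\cdot\sqrt{r^2+1}\ \ge\ \sqrt t\cdot r+1.
\]
This is just Cauchy--Schwarz, which applies equally well when the step is not perpendicular. It shows that $\sqrt t$ times the expected cost grows by almost $1$ per step.

\section{Lower bound of $2-O(1/d)$ for $\R^d$}\label{sec:lb}

\begin{thm}\label{thm:main}
Let $k\ge1$, $d\ge 2k-1$ and $n\ge(2k)^k$ be integers. Every mechanism for $n$ agents in $\R^d$ that is strategyproof in expectation has ex-ante and ex-post approximation ratios at least $2-\frac{10}{k+4}$.

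In particular, taking $k=\lceil d/2\rceil$, both ratios are at least $2-\frac{20}{d+8}$ for every $d$ and all sufficiently large $n$.
\end{thm}

The ex-post cost is at least the expected cost of each agent, so we only need to treat the ex-ante objective.

\paragraph{Distance amplification via Cauchy--Schwarz.}

\begin{lem}[Linear distance amplification]\label{lem:linear}
Let $J$ be a set of $k$ coordinates, and let $s$ be uniform on $\{\pm e_j: j\in J\}$. For every $z\in\R^d$ and every real $t\ge0$,
\[
\sqrt{t+1}\;\E_s\norm{z-s}\ \ge\ \sqrt t\,\norm z+1-\frac1k.
\]
\end{lem}

\begin{proof}
Write $z=ru$ with $r=\norm z$ and $u$ a unit vector, and let $a:=\langle u,s\rangle\in[-1,1]$. Then $\norm{z-s}^2=(r-a)^2+(1-a^2)$, so Cauchy--Schwarz against the vector $(\sqrt t,1)$ gives
\[
\sqrt{t+1}\,\norm{z-s}\ \ge\ \sqrt t\,(r-a)+\sqrt{1-a^2}\ \ge\ \sqrt t\,(r-a)+1-a^2.
\]
Now average over $s$, using $\E[a]=0$ and $\E[a^2]=\frac1k\sum_{j\in J}u_j^2\le\frac1k$.
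\end{proof}

\paragraph{Proving Theorem~\ref{thm:main}.}

\begin{proof}
Fix a mechanism that is strategyproof in expectation.

\medskip\noindent\textbf{Instance construction.}
In the profile $P_0$, all agents are at $x_0:=0$. Call $(2k)^k$ of them \emph{active}. For $t=0,\dots,k-1$:
\begin{itemize}
\item Let $S_t$ consist of the $2k$ vectors $\pm e_j$, where $j$ ranges over the first $k$ coordinates in which $x_t$ is zero. Divide the active agents, in order of index, into $2k$ equal groups. Move one group to $x_t+s$ for each $s\in S_t$, and call the new profile $P_{t+1}$.
\item Draw $s_t$ uniformly from $S_t$ and set $x_{t+1}:=x_t+s_t$. Only the group moved to $x_{t+1}$ stays active.
\end{itemize}
This is well defined, because $x_t$ has $d-t\ge k$ zero coordinates for $t<k$, and in $P_t$ there are $(2k)^{k-t}$ active agents, all at $x_t$. In particular, $P_k$ has an agent at $x_k$.

\medskip\noindent\textbf{Amplifying the distance.}
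Pass from $P_t$ to $P_{t+1}$ by changing one report at a time. Each change is a possible misreport of an agent located at $x_t$, so none of them decreases the expected distance from $x_t$ to the facility. Hence
\begin{equation}\label{eq:sp}
D_{P_{t+1}}(x_t)\ \ge\ D_{P_t}(x_t).
\end{equation}
Condition on $s_0,\dots,s_{t-1}$. This fixes $x_t$, $P_t$ and $P_{t+1}$, while $s_t$ remains uniform on $S_t$. Apply Lemma~\ref{lem:linear} to each realization of $z=Y_{P_{t+1}}-x_t$, take the expectation over the facility, and use~\eqref{eq:sp}:
\[
\sqrt{t+1}\;\E_{s_t}\big[D_{P_{t+1}}(x_{t+1})\big]
\ \ge\ \sqrt t\,D_{P_{t+1}}(x_t)+1-\frac1k
\ \ge\ \sqrt t\,D_{P_t}(x_t)+1-\frac1k.
\]
Average over the walk and sum over $t=0,\dots,k-1$. The sum telescopes to $\sqrt k\;\E[D_{P_k}(x_k)]\ge k-1$. So we may fix an outcome of the walk for which
\begin{equation}\label{eq:alg}
D_{P_k}(x_k)\ \ge\ \frac{k-1}{\sqrt k}.
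\end{equation}

\medskip\noindent\textbf{Bounding the optimum.}
Let $c:=x_k/2$. The steps use distinct coordinates, so for every $t$ the vector
\[
x_t-c=\tfrac12\,(s_0+\dots+s_{t-1}-s_t-\dots-s_{k-1})
\]
has $k$ entries equal to $\pm\frac12$ and all other entries zero. Thus $\norm{x_t-c}^2=k/4$, and for every $s\in S_t$,
\[
\norm{x_t+s-c}^2=\frac k4+2\langle x_t-c,s\rangle+1\ \le\ \frac k4+2.
\]
Every agent of $P_k$ is at $x_0$ or at such a point $x_t+s$, so $\OPT(P_k)\le\frac12\sqrt{k+8}$. Also $\OPT(P_k)>0$, since the last step occupies $2k$ distinct points. By~\eqref{eq:alg}, the ex-ante ratio is at least
\[
\frac{2(k-1)}{\sqrt{k(k+8)}}\ \ge\ \frac{2(k-1)}{k+4}\ =\ 2-\frac{10}{k+4}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

Nothing is lost by working with a linear inequality. For $k\ge2$, choosing $t=\norm z^2/(1-1/k)^2$ in Lemma~\ref{lem:linear} gives $\E_s\norm{z-s}\ge\sqrt{\norm z^2+(1-1/k)^2}$. This implies the version of~\eqref{eq:old} stated in~\cite[Section~3]{HI26}, which has $1-2/k$ in place of $(1-1/k)^2$.

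Nor does the shorter proof need more agents to reach the original rate. The instance of~\cite{BT26} has $(K+1)^K$ agents, where $K=\lfloor\sqrt d\rfloor$. With that many agents, Theorem~\ref{thm:main} applies with $k=\lceil K/2\rceil$ and gives $2-O(1/\sqrt d)$.

Our bound says nothing in the plane, where~\cite{BT26} separates the two objectives by other arguments. In high dimension, the best ex-post ratio approaches $2$ faster than any inverse polynomial in $d$~\cite{HI26}. We do not know whether the best ex-ante ratio does so as well, or whether it is $2-\Theta(1/d)$.

\end{document}
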